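\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}

\title[Uniqueness of ground states and nodal states]{On the uniqueness of ground states and nodal bound states of a weighted $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J62, 35J70, 34B40}
\keywords{ground states, nodal solutions, uniqueness, separation}

\begin{document}

\begin{abstract}
We study radial solutions of $-\Delta_pu=K(|x|)f(u)$ in $\RR^n$ and in balls, for any $p>1$. We prove uniqueness of the ground state under a single condition on $f$, which contains the criteria of Serrin--Tang and of Pucci--Serrin and involves no superlinearity. For a class of weights that includes $K\equiv1$, and a class of odd $f$ that includes the whole Serrin--Tang class, we prove uniqueness of the bound state with any prescribed number of nodes. An example shows that the additional hypothesis on the weight cannot be dropped.
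\end{abstract}

\maketitle

\section{Introduction and main results}

The uniqueness of radial ground states of $\Delta_pu+f(u)=0$ has a long history, see for instance \cite{coff}, \cite{ps}, \cite{kw}. Two general criteria stand out. With $F(s)=\int_0^sf$, Pucci and Serrin \cite{pus} require $(F/f)'\ge (n-p)/(np)$. Serrin and Tang \cite{st} require $n>p$ and
\begin{equation}\label{ST}
f\le0\ \text{in }(0,u_0),\qquad f>0\ \text{ and }\ \frac{sf'(s)}{f(s)}\ \text{ is nonincreasing for }s>u_0 ;
\end{equation}
the case $n\le p$ was treated in \cite{pzz}. Garc\'{\i}a-Huidobro and Henao \cite{gh} considered the weighted equation $-\Delta_pu=K(|x|)f(u)$ with $n>p$ and $p+rK'/K$ positive and decreasing. They proved uniqueness of ground states, and of positive radial solutions in balls, under \eqref{ST} together with
\begin{equation}\label{super}
(p-1)f(s)\le (s-u_0)f'(s),\qquad s>u_0 .
\end{equation}
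When $p>2$ this condition excludes even $f(s)=s^{q}-s^{q_1}$. For $p=2$ and ground states it was removed in \cite{cgh}, where the Pucci--Serrin criterion is also extended to another class of weights.

Less is known about solutions that change sign. Berestycki and Lions \cite{bl} conjectured that for suitable $f$ there is exactly one radial bound state with a given number of nodes. For $p=2$, uniqueness was proved in \cite{cgy} when $(F/f)'\ge(n-2)/2$ on $\{F>0\}$, which forces $n\le4$; a weighted version is in \cite{cgh}. Tang \cite{tang} settled the case $f(u)=|u|^{q-1}u-u$, $n\ge3$, and conjectured uniqueness for three further families of nonlinearities. Several particular nonlinearities have been treated since then \cite{chw}, \cite{cw}, \cite{gjl}, \cite{lsz}, \cite{zz}, and Badalucco \cite{bad} has extended Tang's theorem to a class of weights. All these works concern $p=2$.

Here we treat ground states and nodal states together, for every $p>1$ and general $f$. Let $n\ge1$, $p'=p/(p-1)$ and $\phi_p(s)=|s|^{p-2}s$, and consider
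\begin{equation}\label{eq}
-(r^{n-1}\phi_p(u'))'=r^{n-1}K(r)f(u),\qquad \lim_{r\to0^+}r^{n-1}\phi_p(u'(r))=0 .
\end{equation}
Solutions are continuous at $r=0$, and $u$ and $r^{n-1}\phi_p(u')$ are $C^1$ for $r>0$. A \emph{bound state} is a solution $u\not\equiv0$ in $(0,\infty)$ with $u(r)\to0$ as $r\to\infty$; compact support is allowed. A \emph{ground state} is a nonnegative bound state.

The weight $K$ is positive and $C^1$ in $(0,\infty)$. We put $\kappa=p+rK'/K$ and use the conditions
\begin{enumerate}
\item[$(K_1)$] $\kappa$ is nonincreasing and $\kappa>\max\{0,p'(p-n)\}$;
\item[$(K_2)$] $r^{n-1}K^{1/p'}\kappa$ is nondecreasing.
\end{enumerate}
For $n>p$, $(K_1)$ is the hypothesis of \cite{gh}. For $p=2<n$, the two conditions correspond after a change of variable to the structural hypotheses $(\Phi)$ and (H) of \cite{bad}. Both hold for $K\equiv1$, $n>1$.

On the nonlinearity we always assume
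\begin{enumerate}
\item[$(f_1)$] $f$ is odd and continuous in $(-c,c)$, $0<c\le\infty$, and it is positive and locally Lipschitz in $(b,c)$ for some $b\in(0,c)$,
\end{enumerate}
and solutions are understood to take values in $(-c,c)$. Below $b$ we assume one of
\begin{enumerate}
\item[$(f_2)$] $f\le0$ in $[0,b]$;
\item[$(f_2')$] $F\le0$ in $[0,b]$ and $F(b)=0$.
\end{enumerate}
Above $b$ we set $\Phi(s)=\int_b^sf$ and $H=\Phi/f$, and our condition is
\begin{enumerate}
\item[$(H_\gamma)$] $H'(s)\ge\min\{H(s)/s,\ \gamma\}$ for a.e.\ $s\in(b,c)$.
\end{enumerate}
The relevant values of $\gamma$ are $\gamma_0=\gamma_1=0$ if $n\le p$, and otherwise
$$\gamma_0=\frac{n-p}{p(n-p+\kappa(\infty))}\ \le\ \gamma_1=\frac{n-p}{p(n-p)+(p-1)\kappa(\infty)} .$$
For $K\equiv1$ these are $\frac{n-p}{np}$ and $\frac{n-p}{(n-1)p}$. Note that $(H_\gamma)$ holds for every $\gamma$ if $sf(s)/\Phi(s)$ is nonincreasing.

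\begin{thm}\label{main1}
Assume $(K_1)$, $(f_1)$ and $(H_{\gamma_0})$. Assume also either $(f_2)$, or $(f_2')$ and $(K_2)$. Then \eqref{eq} has at most one ground state.
\end{thm}

\begin{thm}\label{main2}
Assume $(K_1)$, $(K_2)$, $(f_1)$, $(f_2')$ and $(H_{\gamma_1})$. Then for every $j\ge0$, \eqref{eq} has at most one bound state with $u(0)>0$ and exactly $j$ sign changes.
\end{thm}

\begin{thm}\label{main3}
Let $0<R<\infty$.

{\rm(i)} Assume $(K_1)$, $(f_1)$, $(f_2)$, $(H_{\gamma_0})$, and that $f(s)/s^{p-1}$ is nondecreasing in $(b,c)$. Then \eqref{eq} has at most one solution with $u>0$ in $[0,R)$ and $u(R)=0$.

{\rm(ii)} Assume the hypotheses of Theorem \ref{main2}, and that $f(s)/s^{p-1}$ is nondecreasing in $(0,c)$. Then for every $j\ge0$, \eqref{eq} has at most one solution in $[0,R]$ with $u(0)>0$, $u(R)=0$ and exactly $j$ sign changes.
\end{thm}

\begin{coro}\label{cor}
Let $f$ satisfy $(f_1)$ with $b=u_0$, and let \eqref{ST} hold in $(0,c)$. Under $(K_1)$ there is at most one ground state. Under $(K_1)$ and $(K_2)$ there is, for every $j$, at most one bound state with $u(0)>0$ and $j$ sign changes.
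\end{coro}

Thus \eqref{super} is not needed for ground states. In balls it can be replaced by the weaker monotonicity of $f(s)/s^{p-1}$, which is sharp (see Section \ref{examples}). For $K\equiv1$, $n\ge p$ and $f$ continuous at $0$, Theorem \ref{main1} contains both classical criteria. Corollary \ref{cor} covers all three families in Tang's conjecture, in every dimension $n\ge2$.

It is natural to ask whether $(K_1)$ alone suffices for nodal states too. It does not.

\begin{thm}\label{main4}
Let $p=2$, $n\ge3$, $f(u)=u^3-u$ and $j\ge1$. There is a weight satisfying $(K_1)$ for which \eqref{eq} has at least two bound states with $u(0)>0$ and exactly $j$ sign changes.
\end{thm}

As in \cite{coff}, \cite{kw} and \cite{gh}, we study the derivative of the solution with respect to its initial value. We freeze coefficients at a zero of this derivative as in \cite{kw}, and we finish with a separation argument of the type introduced in \cite{ps}. The quotient $F/f$ comes from \cite{et} and \cite{pus}, and its use only on $\{F>0\}$ from \cite{cgy}. The induction over the critical points of the solution is due to Tang \cite{tang}. Our functions $Q$, $I$, $S$ and $S_*$ generalize his $Q$, $B_0$, $T_2$ and $B_a$. The new ingredients are the truncation in the definition of $S$, the affine multiplier in $S_*$, and Proposition \ref{below}. The latter carries the induction across the region $F\le0$ with no information on $f$ there.

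Section \ref{prelim} collects properties of the initial value problem. Section \ref{basic} contains the monotonicity results, and Section \ref{sep} the proofs of Theorems \ref{main1}--\ref{main3}. In Section \ref{examples} we prove Corollary \ref{cor} and Theorem \ref{main4} and give examples. Differentiability with respect to the initial value is proved in the appendix.

\section{Preliminary results}\label{prelim}

Throughout we assume $(K_1)$, $(f_1)$ and one of $(f_2)$, $(f_2')$. We use the variable $t=\log r$, denote $d/dt$ by a dot, and set
$$m=\frac{n-p}{p-1},\qquad g=r^pK,\qquad G=r^nK,\qquad N=n-p+\kappa,\qquad D=pm+\kappa .$$
Then $\dot g=\kappa g$, $\dot G=NG$, $D=N+m$ and $N=D/p'+\kappa/p$. By $(K_1)$, the functions $\kappa$, $D$, $N$ are positive and nonincreasing. Hence $g$ and $G$ are increasing and decay exponentially at $-\infty$, and $\Gamma(t):=\int_{-\infty}^tG\le G/N$. Formulas containing $d\kappa$ are identities between Stieltjes measures. If $(K_2)$ holds, then $\kappa$ is locally Lipschitz and
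\begin{equation}\label{K2}
\dot\kappa+\kappa D/p'\ge0\quad\text{a.e.}
\end{equation}

The initial value problem for \eqref{eq} reads
\begin{equation}\label{ivp}
\dot V=-Gf(u),\qquad V=e^{(n-p)t}\phi_p(\dot u),\qquad u(-\infty)=\alpha,\quad V(-\infty)=0 .
\end{equation}
We write $f$, $F$ for $f(u)$, $F(u)$, so that $\dot F=f\dot u$. The energy is
$$E=k+F,\qquad k=\frac{|\dot u|^p}{p'g}=\frac{V\dot u}{p'G},\qquad\text{and}\quad\dot E=-Dk .$$
Since $|\dot u|^{p-1}=O(g)$ at $-\infty$, we have $E(-\infty)=F(\alpha)$.

Along a bound state $E\ge E(\infty)\ge0$. If $E$ vanishes at some time, then $u$ is constant, hence zero, from that time on. So we only need to consider $\alpha$ in the interval $(\beta,c):=\{\alpha\in(0,c):F(\alpha)>0\}$, where $\beta\ge b$. We follow the solution $u(t,\alpha)$ on the maximal interval $(-\infty,T(\alpha))$ where $E>0$. There $|u|<\alpha$ and all zeros of $u$ are simple. At a critical point $F>0$, so $|u|>b$ and $|u|$ has a strict local maximum.

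\begin{lema}\label{diff}
The solution of \eqref{ivp} is unique in $(-\infty,T(\alpha))$, and $u$, $V$ are differentiable with respect to $\alpha$, locally uniformly in $t<T(\alpha)$. The derivatives $\varphi=\partial_\alpha u$ and $\psi=\partial_\alpha V$ are continuous in $t$, with $\varphi\to1$ and $\psi=O(\Gamma)$ as $t\to-\infty$. Where $\dot u\ne0$, the functions
$$X=G\varphi/\dot u,\qquad Y=Gf\varphi+\dot u\psi$$
satisfy
\begin{equation}\label{lin}
\dot X=DX+\frac{Y}{pk},\qquad \frac{d}{dt}\Bigl(\frac Y{\dot u}\Bigr)=f\dot X .
\end{equation}
\end{lema}

The proof is in the appendix. For $j\ge0$ we define
\begin{align*}
\cN_{j+1}&=\{\alpha:\ u\text{ has at least $j+1$ zeros in }(-\infty,T(\alpha))\},\\
\cG_j&=\{\alpha:\ u\text{ has exactly $j$ zeros in $(-\infty,T(\alpha))$, and $u\to0$ as }t\to T(\alpha)\},
\end{align*}
and we denote the zeros by $z_1<z_2<\cdots$. The sets $\cN_{j+1}$ are open. The bound states with $u(0)>0$ and $j$ sign changes correspond to the points of $\cG_j$.

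\begin{lema}\label{limit}
If $T(\alpha)=\infty$ and $u$ has finitely many zeros, then $E\to0$ and $u$ converges to a common zero of $f$ and $F$.
\end{lema}

\begin{proof}
There is a zero between any two critical points, so $u$ is eventually monotone and has a limit $\ell$. Then $k=E-F$ has a limit, which is $0$ because $g$ increases and $u$ converges. Thus $F(\ell)=E(\infty)\ge0$. The function $v=\phi_p(\dot u)$ satisfies $\dot v=-(n-p)v-gf$. If $f(\ell)\ne0$, then for large $t$, $\dot v$ has a fixed sign and is bounded away from $0$ whenever $|v|$ is small. So $|v|$ is eventually bounded away from $0$, which is absurd. Hence $f(\ell)=0$, $|\ell|\le b$ and $F(\ell)\le0$.
\end{proof}

Let $\alpha\in\cN_{j+1}\cup\cG_j$, and put $z_{j+1}=T(\alpha)$ if $\alpha\in\cG_j$. Let $\tau_0=-\infty$, and for $1\le i\le j$ let $\tau_i$ be the critical point in $(z_i,z_{i+1})$. We call the intervals $(\tau_{i-1},\tau_i)$ \emph{complete arcs}, and $(\tau_j,z_{j+1})$ the \emph{last arc}; the latter includes $z_{j+1}$ if $\alpha\in\cN_{j+1}$.

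Changing the signs of $u,V,\varphi,\psi$ leaves $X$ and $Y$ unchanged. So on a given arc we assume that $u$ decreases. We write $w=-\dot u>0$, and $t_b$ for the time at which $u=b$. On a complete arc, $-A<-b$ denotes the final value of $u$. Finally we put $W=(p'gE)^{1/p}$.

\begin{lema}\label{speed}
Let $m>0$. On the part of an arc where $|u|\le b$, the function $W-mu$ is nonincreasing and $w\ge W\ge mu$. On a complete arc, moreover, $W>mu$ and $w>mu$ wherever $|u|\le A$.
\end{lema}

\begin{proof}
Suppose that $F\le\ell<E$ on an interval, with $\ell$ constant. Put $W_\ell=(p'g(E-\ell))^{1/p}$ and $y=k/(E-\ell)\ge1$. Then $w=W_\ell\, y^{1/p}\ge W_\ell$ and, since $m<D$,
$$\frac d{dt}(W_\ell-mu)=W_\ell\Bigl(m(y^{1/p}-1)-\frac Dp(y-1)\Bigr)\le0 .$$
Taking $\ell=0$ gives the monotonicity, and also $W\ge mu$ by letting $u\to0$. On a complete arc, $\ell=F(A)>0$ gives $W_\ell\ge m(u+A)$ for $|u|\le A$, and $W\ge W_\ell$.
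\end{proof}

Next we record three consequences of $(H_\gamma)$, $\gamma\ge0$:
\begin{equation}\label{Hprop}
\begin{gathered}
\mu(s):=\min\{H(s)/s,\gamma\}\ \text{is nondecreasing},\qquad H(b^+)=0,\\
(H(s)-\eta s)_+\ \text{is nondecreasing for each constant }\eta\in[0,\gamma].
\end{gathered}
\end{equation}
Indeed, $(H/s)'\ge0$ where $H/s<\gamma$, and $H'\ge\eta$ where $H>\eta s$. Also $H$ is nondecreasing, and $1/H=(\log\Phi)'$ is not integrable at $b$.

We put $\omega_0=\omega_1=0$ if $m\le0$, and otherwise
$$\omega_0(t)=\frac{n-p}{pN},\qquad\omega_1(t)=\frac mD .$$
Each $\omega_i$ is nondecreasing, is less than $1/p$, and has limit $\gamma_i$. The following inequality is of Pohozaev type.

\begin{lema}\label{poh}
Let $m>0$ and assume $(H_{\gamma_0})$. Put $\cE=k+\Phi$ and $\Lambda=G\cE/|V|=w\cE/(p'k)$. On the part of an arc where $u>b$,
$$\Lambda\ge\max\{NH,\ (n-p)u/p\}.$$
In particular $\Phi\ge k(mu/w-1)$, and this extends to $u=b$.
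\end{lema}

\begin{proof}
Let $P=G\cE-N\max\{H,\omega_0u\}|V|$. By \eqref{Hprop}, $H\ge\omega_0u$ holds on an initial, possibly empty, part of the arc and fails afterwards. On the initial part
$$dP=N(H'-\omega_0)w|V|\,dt-H|V|\,d\kappa\ge0 .$$
At the beginning of the arc $P$ is positive, or tends to $0$ on the first arc. On the remaining part $\dot P=NGf(H-\omega_0u)\le0$, and $P(t_b)=|V|(w-mb)/p'\ge0$ by Lemma \ref{speed}. Hence $P\ge0$.
\end{proof}

We now introduce
$$Q=Y+pmkX,\qquad Z=Y+DkX=Q+\kappa kX .$$
Since $kX=V\varphi/p'$, the functions $kX,Y,Q,Z$ are continuous across critical points, where $Y=Q=Z=Gf\varphi$. If on an arc we regard $t$, $E$ and $w$ as functions of the level $s=u$ and of $\alpha$, then at fixed $s$
\begin{equation}\label{meaning}
\partial_\alpha t=-\frac XG,\quad \partial_\alpha E=\frac ZG,\quad \partial_\alpha w^p=\frac{p'g}G\,Q,\quad \partial_\alpha W^p=\frac{p'g}G\,(Z-\kappa EX).
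\end{equation}
From \eqref{lin}, $\dot k=-Dk-\dot F$ and $\ddot u/\dot u=-m-\dot F/(pk)$ we obtain
\begin{gather}
\dot X=\frac D{p'}X+\frac Z{pk},\qquad \dot Y=-mY+DX\dot F,\qquad \frac d{dt}(kX)=\frac Yp-X\dot F,\label{id1}\\
\dot Q=\kappa X\dot F,\qquad dZ=\frac\kappa p\,Y\,dt+kX\,d\kappa .\label{id2}
\end{gather}

\begin{lema}\label{signX}
Consider the first arc, or an arc with $Z>0$ at its initial point. Then $X<0$ at the beginning of the arc; let $t_X$ be its first zero, if there is one. As long as $t\le t_X$ (on the whole arc if there is no zero), we have $Y\ge Z$ and $Q\ge Z>0$. After $t_X$, we have $X>0$ and $\dot X>0$ as long as $Z>0$. The zero $t_X$ exists on a complete arc, and on the last arc if $\alpha\in\cG_j$ and $T(\alpha)<\infty$.
\end{lema}

\begin{proof}
At a critical point $Z>0$ means $u\varphi>0$, so $X>0$ just before it and $X<0$ just after it. Near $-\infty$ we have $X<0$, $Y=G(f(\alpha)+o(1))>0$ and $Z=O(G)$, so $Z>0$ by \eqref{id2}. While $X\le0$ we have $Y,Q\ge Z$, and \eqref{id2} shows that $Z$ stays positive and increases. The claim after $t_X$ follows from \eqref{id1}.

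Suppose $X<0$ on a whole arc. If the arc is complete, then $Z>0$ at its end, so $X>0$ just before the end, a contradiction. If it ends at $T(\alpha)<\infty$, then $k\le C(T(\alpha)-t)$, so $Z/k$ is not integrable, and \eqref{id1} again forces $X>0$.
\end{proof}

\section{Basic monotonicity results}\label{basic}

Our aim is to show that $Z$ remains positive. By \eqref{meaning}, this says that the energy at each level increases with $\alpha$. We consider separately the regions $|u|\le b$ and $|u|\ge b$.

\subsection{Behavior of the solutions below $b$}

Put
$$I=Z-\kappa EX=Q-\kappa FX,\qquad J=Z-DEX=Y-DFX .$$

\begin{prop}\label{below}
Consider an arc as in Lemma \ref{signX}, and suppose that $Z>0$ up to and including $t_b$ and that $Q(t_b)>0$.

{\rm(i)} Under $(f_2)$, $Z>0$ and $Q>0$ on the part of the arc where $0\le u\le b$.

{\rm(ii)} Under $(f_2')$ and $(K_2)$, $Z>0$ and $I>0$ on the part where $|u|\le b$. If in addition $m>0$, the arc is complete and $\sigma\ge0$ is a constant, then the inequality
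\begin{equation}\label{bridge}
(1-mu/w)Y+\sigma Q>0
\end{equation}
holds at $u=-b$ whenever it holds at $u=b$.
\end{prop}

\begin{proof}
While $X\le0$ we have $Q,I,J\ge Z>0$. In case (i), while $X\ge0$ we have $\dot Q=\kappa X\dot F\ge0$ and $Z\ge Q$, which proves the claim.

In case (ii), $I=Q$, $J=Y$ and $W=w$ at $u=\pm b$. While $X\ge0$ and $I>0$ we have $Z\ge I$, hence $\dot X\ge DX/p'$. By \eqref{K2},
$$\dot I=-F(\kappa\dot X+\dot\kappa X)\ge0 .$$
So $I$ and $Z$ stay positive.

Now let $m>0$, so that $D>\kappa$. We have $\dot J=-mY-F(D\dot X+\dot\kappa X)$ and $\dot W/W=-m+DF/(pE)$. Therefore, where $X\ge0$,
$$W\frac d{dt}\Bigl(\frac JW\Bigr)=-F\Bigl(D\dot X+\dot\kappa X+\frac{DI}{pE}\Bigr)\ge0 .$$
At $u=\pm b$ the left side of \eqref{bridge} equals
$$\Psi=(W-mu)\frac JW+\sigma I .$$
By Lemma \ref{speed}, $W-mu$ is positive and nonincreasing. If $J>0$ at $u=-b$, then $\Psi>0$ there. Otherwise $X>0$ and $J\le0$ in the whole region $|u|\le b$, because $J(t_X)>0$ and $J/W$ is nondecreasing where $X\ge0$. In that case both terms of $\Psi$ are nondecreasing.
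\end{proof}

For the tail of a bound state we need to compare two different solutions. Put $\Omega=w$ if we assume $(f_2)$, and $\Omega=W$ if we assume $(f_2')$ and $(K_2)$.

\begin{prop}\label{tail}
Let $u_1$ be a bound state, considered on its last arc, which ends at $T$. Let $u_2$ be a solution that crosses a level $s_0\in(0,b]$ with $\dot u_2<0$. Regard $t_i,E_i,\Omega_i$ as functions of the level $s$. If $E_2>E_1$ and $\Omega_2>\Omega_1$ at $s_0$, then $u_2$ decreases to a simple zero. If also $t_2(s_0)\le t_1(s_0)$, this zero is at most $T$.
\end{prop}

\begin{proof}
We let $s$ decrease from $s_0$. The right side of
$$\frac{d}{ds}E^{1/p}=\frac{D}{p\,(p'g)^{1/p}}\Bigl(1+\frac{|F(s)|}E\Bigr)^{1/p'}$$
is nonincreasing in $t$ and in $E$. So $E_2^{1/p}-E_1^{1/p}$ does not decrease while $t_2\ge t_1$. If $t_2>t_1$ throughout, then $E_2$, and hence $w_2$, is bounded away from zero, and we are done. Otherwise $\Omega_2>\Omega_1$ at the first level where $t_2\le t_1$. In the two cases we have, respectively,
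$$\frac{dw}{ds}=m+\frac{g|f(s)|}{(p-1)w^{p-1}},\qquad
\frac{dW}{ds}=\frac{Dy^{1/p'}-\kappa y^{-1/p}}p,\quad y=1+\frac{p'g|F(s)|}{W^p}.$$
Both right sides are nonincreasing in $\Omega$ and nondecreasing in $t$. For the second one this follows from \eqref{K2}, since its $t$-derivative is
$$\frac{y-1}{p\,y^{1/p}}\Bigl(\dot\kappa+\frac{\kappa D}{p'}+\frac{\kappa^2}{py}\Bigr).$$
So $\Omega_2-\Omega_1$ does not decrease while $t_2\le t_1$. Wherever $t_2=t_1$ we then have $w_2>w_1$, so the inequality $t_2\le t_1$ persists. Thus $w_2\ge\Omega_2$ is bounded away from zero, and both claims follow.
\end{proof}

\subsection{Behavior of the solutions above $b$}

Let $(\omega,\gamma)$ be $(\omega_0,\gamma_0)$ or $(\omega_1,\gamma_1)$, and assume $(H_\gamma)$. Extend $H$ as an odd function and $\Phi$ as an even one. Where $|u|>b$ put
$$\eta=\min\{H(u)/u,\ \omega\}=\min\{\mu(|u|),\omega\},\qquad a=\frac{1-p\eta}\kappa>0,$$
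$$S=aQ-(\Phi+p\eta k)X+H\frac Y{\dot u}=aQ-p\eta kX+H\psi .$$
The second expression shows that $S$ is continuous across critical points and that $S\to0$ as $t\to-\infty$. By \eqref{lin}, \eqref{id1} and \eqref{id2},
\begin{equation}\label{dS}
dS=Z\,da+akX\,d\kappa+(H'-\eta)Y\,dt .
\end{equation}
The function $(1-p\omega)/\kappa$ is one of $1/N$, $1/D$, $1/\kappa$, and $a$ is the larger of it and $(1-p\mu(|u|))/\kappa$. Hence $a$ is nondecreasing while $|u|$ decreases.

We also need a version of $S$ with frozen coefficients. Take a time $t_*$ with $s_*=u(t_*)>b$ and a constant $\eta_*\in[0,\omega(t_*)]$, and put
$$a_*=\frac{1-p\eta_*}{\kappa(t_*)},\qquad C_*=(H(s_*)-\eta_*s_*)_+,\qquad h(s)=\eta_*s+C_*,$$
$$S_*=a_*Q-(\Phi+p\eta_*k)X+h(u)\frac Y{\dot u}.$$
The same identities give
\begin{equation}\label{dS*}
\dot S_*=a_*\bigl(\kappa-\kappa(t_*)\bigr)X\dot F+f\,(h-H)\dot X .
\end{equation}
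By \eqref{Hprop}, $h\ge H$ in $(b,s_*]$, and $h>H$ near $b$. If $\eta_*=\eta(t_*)$, then $h(s_*)=H(s_*)$ and $S_*(t_*)=S(t_*)$. If $m>0$, then $pmkX=Q-Y$ gives
\begin{equation}\label{S*b}
S_*=\frac{\eta_*}m\Bigl[\Bigl(1+\frac{mb}{\dot u}\Bigr)Y+\Bigl(\frac{ma_*}{\eta_*}-1\Bigr)Q\Bigr]+C_*\frac Y{\dot u}\qquad\text{at }u=b .
\end{equation}

We call an arc \emph{admissible} if it is the first arc, or if $Z>0$ and $S\ge0$ at its initial point. When $\omega=\omega_1$, $m>0$ and the arc is complete, with endpoint $\tau$, we put
\begin{equation}\label{sigma}
\sigma=\frac{ma(\tau)}{\eta(\tau)}-1=\frac{m-\eta D}{\eta\kappa}(\tau)\ge0 .
\end{equation}

\begin{prop}\label{down}
On an admissible arc, $Z>0$ and $Q>0$ up to and including $t_b$. In the situation of \eqref{sigma}, inequality \eqref{bridge} holds at $t_b$.
\end{prop}

\begin{proof}
If $X\le0$ up to $t_b$, this follows from Lemmas \ref{signX} and \ref{speed}. So let $t_X<t_b$. Before $t_X$ every term in \eqref{dS} is nonnegative, hence $S(t_X)\ge0$.

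We take $t_*=t_X$ and $\eta_*=\eta(t_X)$, with one exception: in the situation of \eqref{sigma}, if $s_*\le A$, we take $\eta_*=\omega_1(t_X)$. If this differs from $\eta(t_X)$, then $C_*=0$ and $S_*(t_X)=(1-mu/w)Z/D>0$ by Lemma \ref{speed}. So $S_*(t_X)\ge0$ in all cases.

Let $t_Q$ be the first zero of $Q$ in $(t_X,t_b]$, or $t_Q=t_b$ if there is none. In $(t_X,t_Q]$ the functions $X$, $Z=Q+\kappa kX$ and $\dot X$ are positive. There $\kappa\le\kappa(t_*)$ and $\dot F\le0$, so \eqref{dS*} gives $S_*\ge0$, with $S_*(t_b)>0$ if $t_Q=t_b$. Since $\Phi>0$ before $t_b$, we conclude that
\begin{equation}\label{never}
S_*>-\varepsilon\,\Phi X\quad\text{in }(t_X,t_Q],\text{ for every }\varepsilon>0 .
\end{equation}
We show in three cases that $Q(t_Q)\ne0$. Note that $Q=0$ means $Y=-pmkX$.

\emph{Case 1: $m\le0$.} Here $\eta_*=0$. If $Q=0$, then $Y\ge0$ and $S_*\le-\Phi X$, contradicting \eqref{never}.

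\emph{Case 2: $m>0$ and $\eta_*<\omega(t_X)$.} Here $\eta_*=\mu(s_*)$ and $C_*=0$. If $Q=0$, then by Lemma \ref{poh}
$$S_*=-X\bigl[\Phi+p\eta_*k(1-mu/w)\bigr]\le-(1-p\eta_*)\Phi X,$$
contradicting \eqref{never}. In the situation of \eqref{sigma} we have $s_*>A$, so $\eta(\tau)\le\mu(A)\le\eta_*$. Since also $\kappa(\tau)\le\kappa(t_*)$, it follows that $ma_*/\eta_*-1\le\sigma$. Now \eqref{bridge} at $t_b$ follows from $S_*(t_b)>0$, $Q(t_b)>0$ and \eqref{S*b}.

\emph{Case 3: $m>0$ and $\eta_*=\omega(t_X)$.} If $Y>0$ in $[t_X,t_Q]$, then $Q\ge Y>0$ there, and both assertions follow. Otherwise let $t_Y\le t_Q$ be the first zero of $Y$ after $t_X$. There
$$S_*=X\bigl[p(ma_*-\eta_*)k-\Phi\bigr].$$
If $\omega=\omega_1$, then $ma_*=\eta_*$, and this contradicts \eqref{never}.

If $\omega=\omega_0$, then $p(ma_*-\eta_*)=m/N(t_X)$, so $S_*\ge0$ gives $mk\ge N\Phi$ at $t_Y$. With $\cE$ and $\Lambda$ as in Lemma \ref{poh}, consider
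$$U=Z-N\cE X-\Lambda Y/w .$$
Then $U(t_Y)=X(mk-N\Phi)\ge0$. Using $\dot\Lambda=\frac w{p'k}(N\cE-Dk-\Lambda f)$ and $\dot X+Y/(p'k)=Z/k$, we find
$$dU=-\Phi X\,d\kappa+f\,(\Lambda-NH)\frac Zk\,dt .$$
By Lemma \ref{poh}, $U$ is nondecreasing in $[t_Y,t_Q]$, and strictly increasing near $t_b$ because $H(b^+)=0$. Suppose that $Q(t_Q)=0$. Then $t_Y<t_Q$, so $U(t_Q)\ge0$, with strict inequality if $t_Q=t_b$. But $Q=0$ gives $U=-\kappa\Phi X$, a contradiction.
\end{proof}

\begin{prop}\label{up}
Assume the hypotheses of Theorem \ref{main2} and take $\omega=\omega_1$. If a complete arc is admissible, then $Z>0$ on it and the next arc is admissible.
\end{prop}

\begin{proof}
Let $\tau$ be the endpoint of the arc and $t_e$ the time at which $u=-b$. By Propositions \ref{down} and \ref{below}, $Z>0$ up to $t_e$ and $Q(t_e)>0$. If $m>0$, they also give
\begin{equation}\label{exit}
(1+mb/|\dot u|)Y+\sigma Q>0\quad\text{at }t_e .
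\end{equation}
Now change the sign of $u$, so that it increases from $b$ to $A$ in $[t_e,\tau]$, and let $t'=\max\{t_e,t_X\}<\tau$. We have $Q(t')>0$. While $X\ge0$ we have $\dot Q=\kappa X\dot F\ge0$ and $Z\ge Q$. Hence $Q,Z,X,\dot X$ are positive in $(t',\tau)$, and $Z(\tau)=Q(\tau)>0$.

Take $t_*=\tau$ and $\eta_*=\eta(\tau)$. Now $\kappa\ge\kappa(t_*)$ and $\dot F\ge0$, so $S_*$ is nondecreasing in $[t',\tau)$ by \eqref{dS*}. Moreover
$$S_*=a_*Q-p\eta_*kX+h\psi+f(h-H)X\longrightarrow S(\tau)\qquad\text{as }t\to\tau,$$
because $h-H=O(A-u)=o(\dot u)$. It remains to check that $S_*(t')>0$.

If $t'=t_X$, then $S_*=(a_*+h/\dot u)Z>0$. Otherwise $t'=t_e$ and $X(t_e)>0$. If $m\le0$, then $Y\ge Q>0$ and $S_*=a_*Q+hY/\dot u>0$. If $m>0$, the bracket in \eqref{S*b} is positive by \eqref{exit}. Finally, $C_*>0$ only if $\eta(\tau)=\omega_1(\tau)$, that is, $\sigma=0$, and then $Y(t_e)>0$ by \eqref{exit}.
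\end{proof}

\section{Monotone separation and proof of the main theorems}\label{sep}

\begin{thm}\label{separation}
Assume the hypotheses of Theorem \ref{main1} and $j=0$, or those of Theorem \ref{main2} and $j\ge0$.

{\rm(i)} If $\bar\alpha\in\cG_j$, then $\alpha\in\cN_{j+1}$ and $z_{j+1}(\alpha)\le T(\bar\alpha)$ for all $\alpha>\bar\alpha$ close to $\bar\alpha$.

{\rm(ii)} The set $\cN_{j+1}$ is either empty or an interval $(\alpha_j,c)$.
\end{thm}

\begin{proof}
Let $\alpha\in\cN_{j+1}\cup\cG_j$. By Proposition \ref{up} and induction, all arcs are admissible. By Propositions \ref{down} and \ref{below}, $Z>0$ on all of them. These propositions and \eqref{meaning} also show that $\partial_\alpha E>0$ and $\partial_\alpha\Omega>0$ at every level $s\in(0,b]$ of the last arc.

(i) Fix a level $s_0\in(0,b]$ on the last arc of $u(\cdot,\bar\alpha)$. If $T(\bar\alpha)<\infty$, choose it so that $X>0$ there, as Lemma \ref{signX} allows. For $\alpha>\bar\alpha$ close to $\bar\alpha$, the solution reaches this level after $j$ zeros, with larger $E$ and larger $\Omega$. If $T(\bar\alpha)<\infty$, it also reaches it earlier. Now apply Proposition \ref{tail}.

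(ii) In $\cN_{j+1}$ the function $\alpha\mapsto E(z_{j+1}(\alpha),\alpha)$ has derivative $Z/G>0$. Suppose that a component of $\cN_{j+1}$ has right endpoint $\bar\alpha<c$. Then this function is at least some $\varepsilon>0$ just to the left of $\bar\alpha$. The solution $u(\cdot,\bar\alpha)$ has at most $j$ zeros. So for each $t<T(\bar\alpha)$ we have $z_{j+1}(\alpha)>t$ when $\alpha$ is close to $\bar\alpha$, and therefore $E(t,\bar\alpha)\ge\varepsilon$. Thus $T(\bar\alpha)=\infty$, and Lemma \ref{limit} is contradicted.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
A point of $\cG_j$ does not belong to $\cN_{j+1}$. By Theorem \ref{separation} it is therefore the left endpoint $\alpha_j$ of this interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $j=0$ in case (i). A solution of the Dirichlet problem has $E\ge0$. So either $\alpha\in\cN_{j+1}$ and $z_{j+1}(\alpha)=\log R$, or $\alpha\in\cG_j$ and $T(\alpha)\le\log R$. By Theorem \ref{separation} it suffices to show that $z_{j+1}$ is strictly decreasing in $\cN_{j+1}$. By \eqref{meaning} this follows if $X(z_{j+1})>0$.

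Let $\vartheta(s)=sf(s)-pF(s)$. This function is even, and nondecreasing on any interval of $(0,c)$ where $f(s)/s^{p-1}$ is. Put
$$M_0=pkX-uY/\dot u,\qquad M=M_0+ufX=(p-1)V\varphi-u\psi .$$
Then $M$ is continuous, $M(-\infty)=0$, and $M=M_0=pkX$ at the zeros of $u$. By \eqref{lin} and \eqref{id1},
$$\dot M_0=-pX\dot F-uf\dot X,\qquad dM=X\,d\vartheta(u),$$
the second identity holding where $\vartheta$ is monotone. Since $Z>0$, Lemma \ref{signX} shows that $X(z_i)\le0$ implies $X<0$ in $(\tau_{i-1},z_i)$.

(i) Suppose $X(z_1)\le0$. Since $f(b)=0$, $\vartheta$ is not constant in $(b,\alpha)$, and so $M_0(t_b)=M(t_b)>0$. In $(t_b,z_1)$ we have $f\le0$, and $\dot X\ge DX$ because $Y>0$. Hence
$$\dot M_0=|f|(u\dot X-pwX)\ge|f|(Du-pw)X=\frac{|f|}k(uZ-wM_0)\ge-\frac{|f|w}kM_0 .$$
Thus $M_0(z_1)>0$, a contradiction.

(ii) By $(f_2')$, $\vartheta$ is not constant in $(0,\alpha)$. So $X(z_1)\le0$ would give $M(z_1)>0$, a contradiction. Now suppose $X(z_i)>0$ and $X(z_{i+1})\le0$. Then $X>0$ in $(z_i,\tau_i)$, where $|u|$ increases, and $X<0$ in $(\tau_i,z_{i+1})$, where $|u|$ decreases. Hence $M(z_{i+1})\ge M(z_i)>0$, again a contradiction.
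\end{proof}

\section{Concluding remarks and examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $b\in[u_0,c)$ and $\nu(s)=1+sf'(s)/f(s)$. For a.e.\ $s>b$,
$$sf(s)\ge\int_b^s\nu f\ge\nu(s)\Phi(s),\qquad\text{so}\qquad H'-\frac Hs=1-\frac{\nu\Phi}{sf}\ge0 .$$
Thus $(H_\gamma)$ holds for every $\gamma$. Apply Theorem \ref{main1} with $b=u_0$, and Theorem \ref{main2} with $b=\beta$. If $F\le0$ in all of $(0,c)$, there are no bound states.
\end{proof}

The corollary applies to $f(s)=s\log s^2$, and to the positive multiples of
$$f(s)=|s|^{q-1}s-\sum_{i=1}^lc_i|s|^{q_i-1}s,\qquad q,\,q_i,\,c_i>0,\quad q_1<q .$$
Indeed, $f(s)/s^q$ is a concave function of $\log s$ and is negative near $s=0$. So the set where $f>0$ is an interval $(u_0,c)$, possibly empty, and $\log f$ is concave in $\log s$ there. If $p=2$ and $c<\infty$, the maximum principle shows that every bound state satisfies $|u|<c$. This class contains the families
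$$|s|^{q-1}s-|s|^{q_1-1}s,\qquad s(|s|-u_0)(c-|s|),\qquad -s-\lambda_1|s|^{q_1-1}s+\lambda_2|s|^{q-1}s$$
of Tang's conjecture, with $\lambda_1,\lambda_2>0$ and either order of the exponents in the last one.

As for weights, $K=r^\theta$ satisfies $(K_1)$ and $(K_2)$ when $p+\theta>\max\{0,p'(p-n)\}$. For $p=2<n$, the Matukuma weight $1/(1+r^\theta)$ satisfies $(K_1)$ if $0<\theta\le2$. Since then $-\dot\kappa\le\theta\kappa$, it also satisfies $(K_2)$ if in addition $\theta\le n-2$.

The monotonicity of $f(s)/s^{p-1}$ in Theorem \ref{main3}(i) is necessary in the following sense. Assume $(K_1)$ and \eqref{ST} with $c=\infty$, and suppose that a ground state exists, with initial value $\alpha_0$. If $f(s)/s^{p-1}$ is not nondecreasing in $(u_0,\infty)$, then it tends to $0$ at infinity. Since
$$\alpha\le\Bigl(\max_{[0,\alpha]}f\Bigr)^{1/(p-1)}\int_{-\infty}^{z_1(\alpha)}(g/N)^{1/(p-1)}dt,$$
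it follows that $z_1(\alpha)\to\infty$ as $\alpha\to\infty$. If $z_1$ were injective in $(\alpha_0,\infty)$, it would be strictly increasing. Then $z_1(\alpha)>z_1(\alpha_0^+)\ge T(\alpha_0)$, contrary to Theorem \ref{separation}(i). So some ball carries two positive radial solutions.

\begin{proof}[Proof of Theorem \ref{main4}]
The planar equation $\Delta u-u+u^3=0$ has radial bound states with any prescribed number of zeros \cite{mtw}. Let $\alpha_0$ and $\alpha_1$ be the positive initial values of those with no zero and with one zero. By Theorem \ref{separation}, $\alpha_0<\alpha_1$, and any $\hat\alpha\in(\alpha_0,\alpha_1)$ lies in $\cN_1\setminus(\cN_2\cup\cG_1)$. By Lemma \ref{limit}, the planar solution starting at $\hat\alpha$ has one zero and eventually has negative energy. Fix a radius $r_0$ at which this energy is negative. The energy of the planar ground state at $r_0$ is positive.

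In dimension $n\ge3$ consider the weights
$$K_L(r)=L^2r_0^2\,r^{-2}\bigl(1+r^{-L^2}\bigr)^{-2/L},\qquad \kappa=\frac{2L}{1+r^{L^2}},$$
which satisfy $(K_1)$. In the variable $x=Lt$ the equation becomes
$$u_{xx}+\frac{n-2}Lu_x+g_L(x)f(u)=0,\qquad 2^{-2/L}g_\infty\le g_L\le g_\infty:=r_0^2\min\{e^{2x},1\}.$$
By the integral form of the equation and Gronwall's lemma, as $L\to\infty$ the solution with $u(-\infty)=\alpha$ converges in $C^1$, on every half line $(-\infty,x_0]$, to that of $u_{xx}+g_\infty f(u)=0$. For $x\le0$ this is the planar equation with $r=r_0e^x$, and for $x\ge0$ it conserves the energy. So the limit solution starting at $\alpha_0$ has infinitely many simple zeros. The one starting at $\hat\alpha$ has one zero, and negative energy at $x=0$.

Fix $L$ so large that $\alpha_0\in\cN_{j+1}$ and $\hat\alpha\notin\cN_{j+1}$ for the weight $K_L$. The component of $\cN_{j+1}$ containing $\alpha_0$ is then bounded. We claim that both of its endpoints lie in $\cG_j$.

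Let $\bar\alpha$ be an endpoint. Here solutions are global and continuous in $\alpha$. The number of zeros is locally constant on the open set of those $\alpha$ for which $E$ becomes negative. So $E(\cdot,\bar\alpha)\ge0$, and in fact $E(\cdot,\bar\alpha)>0$ by uniqueness. By Lemma \ref{limit}, $\bar\alpha\in\cG_i$ for some $i\le j$.

Since $g$ is bounded and $D\ge2(n-2)$, a solution with positive energy loses at least a fixed amount $\delta>0$ of it while $|u|$ increases from $1/2$ to $1$. Indeed, the loss is $\int D\sqrt{k/(2g)}\,d|u|$, and $k\ge-F\ge7/64$ in this range. For $\alpha$ near $\bar\alpha$, at a fixed large time the solution has had $i$ zeros and has $E<\delta$. Between two further zeros $|u|$ would have to exceed $\sqrt2$ with positive energy, which is impossible. So these solutions have at most $i+1$ zeros. Since some of them belong to $\cN_{j+1}$, we get $i=j$.
\end{proof}

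We have not determined whether $\gamma_1$ is the smallest constant for which Theorem \ref{main2} holds, nor the weakest condition that can replace $(K_2)$.

\section{Appendix}

We prove Lemma \ref{diff}. Any interval $(-\infty,t]$ with $t<T(\alpha)$ is a finite union of intervals of the following three kinds.

\emph{Near $-\infty$.} Problem \eqref{ivp} is equivalent to
$$u(t)=\alpha-\int_{-\infty}^t\Bigl(e^{-(n-p)x}\int_{-\infty}^xGf(u)\Bigr)^{1/(p-1)}dx .$$
For $u$ uniformly close to $\alpha$, the inner integral is comparable to $\Gamma(x)$. So on $(-\infty,t_0]$ the right side is Lipschitz in the supremum norm, with constant at most $C\int_{-\infty}^{t_0}(g/N)^{1/(p-1)}$. This is small for $t_0$ very negative. Hence there is a unique solution, and it is Lipschitz in $\alpha$.

The difference quotients in $\alpha$ solve $\varphi_\varepsilon=1+L_\varepsilon\varphi_\varepsilon$, where the $L_\varepsilon$ are linear integral operators of norm at most $1/2$. Their kernels contain bounded difference quotients of $f$. These converge to $f'(u(t))$ for a.e.\ $t$, because $\dot u\ne0$. By dominated convergence $L_\varepsilon$ converges in norm, so $\varphi_\varepsilon$ converges uniformly. It follows also that $\varphi\to1$ and $\psi=O(\Gamma)$ at $-\infty$.

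\emph{Near a critical point.} Here $f$ is Lipschitz and $V$ has a simple zero, so $|V|^{p'-2}$ is integrable. For bounded $x$ and $y\neq0$,
$$|\phi_{p'}(x)-\phi_{p'}(y)|\le C(1+|y|^{p'-2})|x-y| .$$
So the difference between $(u,V)$ and any nearby solution satisfies a linear system whose coefficients are dominated by one integrable function. Gronwall's lemma gives uniqueness and Lipschitz dependence, and dominated convergence gives differentiability as before.

\emph{Where $\dot u\ne0$.} With $s=u$ as independent variable,
$$\frac{dt}{ds}=\frac1{\dot u},\qquad\frac{dV}{ds}=-\frac{G(t)f(s)}{\dot u},\qquad\dot u=\phi_{p'}\bigl(e^{-(n-p)t}V\bigr).$$
The right sides are continuous in $s$ and $C^1$ in $(t,V)$. So solutions are unique and depend in a $C^1$ way on the data, with no further regularity of $f$. At fixed $s$,
$$\partial_\alpha t=-X/G,\qquad\partial_\alpha\Gamma(t)=-X,\qquad\partial_\alpha V=\psi+fX=Y/\dot u,$$
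and hence
$$\partial_\alpha\log\frac G{|\dot u|}=-(N+m)\frac XG-\frac{Y}{(p-1)V\dot u}=-\frac1G\Bigl(DX+\frac Y{pk}\Bigr).$$
Differentiating the relations $d\Gamma/ds=G/\dot u$ and $dV/ds=-f(s)\,d\Gamma/ds$ with respect to $\alpha$ now gives \eqref{lin}. \qed

\end{document}
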